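# The Non-Local Binding Potential for Short-Ranged Wetting Beyond Perturbation Theory: A Convergent Tube Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-local binding potential functional for short-ranged wetting is known to all orders for the double-parabola potential. For the $m^4$ theory it is known only up to two tubes, from second-order perturbation theory. Here we obtain it to all orders in the number of tubes, without expanding in the non-linear couplings. For a class of potentials that includes $m^4$, and for any well-separated wall and interface of bounded slope, we prove that it is a geometrically convergent sum of tree diagrams built from the two isolated surfaces. For weakly curved surfaces, we prove that it reduces to the six diagrams of Parry, Rascón, Bernardino and Romero-Enrique, with an error bound uniform in the film thickness. The coefficients are found in closed form, and three of the values given previously are corrected. Planar substrates, and walls with a surface field and enhancement, are also treated.

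## I. Introduction

Three-dimensional wetting with short-ranged forces is sensitive to the precise interaction between the interface and the wall. Fisher and Jin [1] defined this interaction, the binding potential functional $W$, by minimising a Landau-Ginzburg-Wilson (LGW) Hamiltonian with the interface held fixed. For a double-parabola (DP) potential the problem is linear, and $W$ is a sum over tubes that zig-zag between the surfaces [2,3]. Parry, Rascón, Bernardino and Romero-Enrique [4] restored the cubic and quartic couplings to second order in perturbation theory and found

$$W=a_1\Omega_1^1+c_1\Omega^\ell+c_2\Omega^\psi+b_1\Omega_1^2+b_2\Omega_2^1+d_1\mathcal X+\cdots, \tag{1}$$

in terms of diagrams recalled below. However, the couplings of the $m^4$ theory are not small, the remainder was not estimated, and diagrams with three or more tubes were left unclassified.

Later work gave the full dependence on shape by boundary integrals [5] and added a Casimir term [6]. Both rely on the linearity of the DP model. In the mathematical literature, the leading exponential interaction between nearly parallel Allen-Cahn layers is well understood [7], and the energy has been studied as a functional of a prescribed zero set [8]. To our knowledge, no all-order expansion of $W$ for general shapes has been given beyond DP.

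In this paper we expand about the two *isolated* surfaces, each treated exactly. The only small parameter is then the overlap of their profiles. The resulting series converges even for steep surfaces with corners (Theorem 1). From it we prove (1), with a remainder small enough to resolve non-locality (Theorem 2). The method combines multiple reflections [9], the superposition of layers used in [7], and comparison arguments for positive solutions [10]. Standard elliptic estimates [11] are used throughout.

Section II sets up the problem and Section III establishes the stability of the profiles. Section IV derives the expansion. Sections V and VI reduce it to (1) and determine the coefficients. Section VII treats planar substrates, and Section VIII discusses extensions and limitations.

## II. The Model and Its Wetting Diagrams

We use units in which the spontaneous magnetization $m_0$ and the inverse bulk correlation length $\kappa$ equal one. At bulk coexistence,

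$$H[m]=\int d\mathbf r\,\Big\{\tfrac12(\nabla m)^2+\Delta\phi(m)\Big\}. \tag{2}$$

The magnetization equals $m_1=1+t$ on the wall and zero on the interface. We take $0\le m_1\le M$ for a fixed $M\ge1$. The region above the interface, where $m<0$, cancels from $W$. For $m\geq0$ we assume that $\Delta\phi$ is real-analytic, with

$$\Delta\phi(1)=\Delta\phi'(1)=0,\qquad \Delta\phi''(1)=1,\qquad \frac{d}{dm}\frac{\Delta\phi'(m)}{m}>0\quad(m>0). \tag{3}$$

This includes the whole family of [4] joining DP ($\epsilon=0$) to $m^4$ ($\epsilon=1$), for which $\Delta\phi'/m=(1-\epsilon)(1-1/m)+\epsilon(m^2-1)/2$.

The wall $S_1$ and interface $S_2$ are Lipschitz graphs $z=\psi(\mathbf x)$ and $z=\ell(\mathbf x)$, with slopes bounded by an arbitrary constant $\Lambda$. They are periodic with any period, and energies refer to one cell. We write

$$V_1=\{z>\psi\},\qquad V_2=\{z<\ell\},\qquad V=V_1\cap V_2 .$$

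Let $B_i$ be the complement of $V_i$ and $s_i(\mathbf r)$ the distance to $B_i$. Then $D=s_1+s_2$ is everywhere at least $d$, the least distance between the surfaces. We always take $d$ large.

Set $u=1-m$, $\Phi(u)=\Delta\phi(1-u)$ and $f=\Phi'=u+\tfrac12f_2u^2+\cdots$. In the $m^4$ theory, $f=u-\tfrac32u^2+\tfrac12u^3$. The boundary values of $u$ are $\tau_1=-t$ and $\tau_2=1$.

Let $u$ minimise (2) in the film $V$, and let the *free profile* $u_i$ minimise it in $V_i$. Minimisers exist by the direct method, and truncation gives $0\le m\le M$ and $|u_i|\le|\tau_i|$. Since (3) implies $\Delta\phi'(0)\le0$, the constraint $m\ge0$ is inactive. Each profile therefore solves $\nabla^2u=f(u)$, with $m>0$ in the interior. We continue each profile beyond its boundaries by the constants $\tau_i$. The binding potential is then an integral over all space,

$$W=\int\big\{\mathcal H(u)-\mathcal H(u_1)-\mathcal H(u_2)\big\},\qquad \mathcal H(u)=\tfrac12(\nabla u)^2+\Phi(u). \tag{4}$$

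The tube kernel is $K=e^{-r}/2\pi r=2G_0$, where $G_0=(1-\nabla^2)^{-1}$. With $P_i(\mathbf r)=\int_{S_i}d\mathbf s\,K(\mathbf r,\mathbf s)$, the diagrams in (1) are

$$\Omega_1^1=\int_{S_1}P_2,\qquad \Omega_1^2=\int_{S_1}P_2^2,\qquad \Omega_2^1=\int_{S_2}P_1^2,\qquad \mathcal X=\int_VP_1^2P_2^2 . \tag{5}$$

The diagrams $\Omega^\ell$ and $\Omega^\psi$ are $\Omega_1^1$ weighted by the sum of the principal curvatures of the interface and wall, respectively. Curvature is positive where a surface is convex towards the bulk.

Fix $\sigma\in(\tfrac34,1)$, as close to one as desired, and define

$$\theta=e^{-\sigma d},\qquad T=\int d\mathbf r\,e^{-2\sigma D}. \tag{6}$$

Thus $T$ measures a two-tube diagram, and $\theta$ is the cost of one more tube. Constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $\Delta\phi$, $M$, $\Lambda$ and $\sigma$. We write $\langle y,y'\rangle=\int(\nabla y\cdot\nabla y'+yy')$ and $\|y\|^2=\langle y,y\rangle$, and use $\|y\|_2$ for the $L^2$ norm.

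## III. Free Profiles and Their Stability

Let $m$ be any of the three profiles. Choose $R$ with $\pi^2/R^2<-2\Delta\phi'(\tfrac12)$. In a ball of radius $R$ inside the region, (3) makes $\mu\sin(\pi r/R)/(\pi r/R)$ a strict subsolution for $0<\mu\le\tfrac12$. It cannot touch $m$ as $\mu$ is raised from zero. Hence $m\ge\tfrac12$ farther than $R$ from the boundary.

Since $(C-\nabla^2)m\ge0$, the weak Harnack inequality carries this bound along a vertical chain of balls of bounded length. For each $\delta>0$,

$$m\ge c(\delta)>0\quad\text{at distance at least }\delta\text{ from the boundary.} \tag{7}$$

In particular, $f(u_i)/u_i\ge k^2>0$ for $s_i\ge1$. Comparison with $\sinh(kr)/r$ in a ball of radius $s_i-1$ shows that $u_i$ decays exponentially. Then $f(u_i)/u_i\to1$, and repeating the comparison with $\sigma<k<1$ gives

$$|u_i|\le C|\tau_i|e^{-\sigma s_i}. \tag{8}$$

The same bound holds for $\nabla u_i$ when $s_i\ge1$.

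The potential is not convex, so stability needs an argument. Let $\tilde m$ be any function with values in $[0,M]$ that obeys a bound of the form (7). Define

$$L=-\nabla^2+q,\qquad q=\frac{\Delta\phi'(\tilde m)-\Delta\phi'(m)}{\tilde m-m},$$

where $q=\Delta\phi''(m)$ if $\tilde m=m$. We claim that, for $y\in H^1$,

$$\begin{aligned}&\sup|y|\le C\big(\sup|Ly|+\sup\nolimits_{\rm boundary}|y|\big),\\ &\int\{(\nabla y)^2+qy^2\}\ge c\|y\|^2\quad\text{if }y=0\text{ on the boundary.}\end{aligned} \tag{9}$$

The starting point is the identity

$$Lm=m\tilde m\,\frac{\Delta\phi'(\tilde m)/\tilde m-\Delta\phi'(m)/m}{\tilde m-m}.$$

By (3) this is non-negative. By (7) it is bounded below by a positive constant outside the layer $\Sigma$ of width $\delta$ along the boundary.

Let $q_0$ bound $|q|+1$. Since $G_0\mathbf 1_\Sigma\le C\delta$, we can fix $\delta$ so that $q_0G_0\mathbf 1_\Sigma\le\tfrac12$. The function

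$$w=1+2q_0G_0\mathbf 1_\Sigma+Nm \tag{10}$$

then satisfies $Lw\ge1$ in $\Sigma$. It does so elsewhere too if the constant $N$ is large, and $1\le w\le C$. For $y$ vanishing on the boundary,

$$\int\{(\nabla y)^2+qy^2\}=\int w^2\Big(\nabla\frac yw\Big)^2+\int y^2\,\frac{Lw}{w}\ \ge\ c\|y\|_2^2. \tag{11}$$

As $q$ is bounded, this proves the second line of (9). The first follows by testing with the positive part of $\pm y$ minus a suitable multiple of $w$. The same $w$ works after a small uniform change in $q$, so (9) survives such a change.

## IV. Expansion of $W$ to All Orders in Tubes

### A. An exact identity

Write $u=\bar u+v$ with $\bar u=u_1+u_2$. Then $u_2+v$ vanishes on $B_1$, so the equation for $u_1$ gives

$$\int\nabla u_1\cdot\nabla(u_2+v)=-\int f(u_1)(u_2+v).$$

The same holds with the indices exchanged. Substituting both relations in (4), we obtain

$$W=-\langle u_1,u_2\rangle+\int Q+I[v], \tag{12}$$

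where

$$\begin{aligned}
I[v]&=\int\Big\{\tfrac12(\nabla v)^2+Jv+\Phi(\bar u+v)-\Phi(\bar u)-f(\bar u)v\Big\},\\
J&=f(\bar u)-f(u_1)-f(u_2),\\
Q&=\Phi(\bar u)-\Phi(u_1)-\Phi(u_2)-f(u_1)u_2-f(u_2)u_1+u_1u_2 .
\end{aligned}$$

We also define $n_i=f'(u_i)-1$ and $n_{12}=f'(\bar u)-1-n_1-n_2$.

As functions of $(u_1,u_2)$, both $J$ and $n_{12}$ vanish on the axes, and $Q$ vanishes there to second order. By (8),

$$n_i=O(e^{-\sigma s_i}),\qquad J,\,n_{12}=O(e^{-\sigma D}),\qquad Q=O(e^{-2\sigma D}). \tag{13}$$

In the $m^4$ theory, $Q=\tfrac34u_1^2u_2^2$, $J=-\tfrac32u_1u_2(2-\bar u)$ and $n_{12}=3u_1u_2$.

### B. Reflection from one surface

Let $L_i=1-\nabla^2+n_i$, and let $G_i$ be its Dirichlet Green's function in $V_i$, extended by zero. Consider data $\mathbf h=(h_0,h_1,h_2)$, where $h_0$ is a source in all space and $h_i$ is a field on $B_i$. We use the supremum norm $|\mathbf h|_\infty$ and the norm

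$$|\mathbf h|_2=\|h_0\|_2+\|h_1\|_{H^1(B_1)}+\|h_2\|_{H^1(B_2)} .$$

Let $y_i$ solve $L_iy_i=h_0$ in $V_i$, with $y_i=h_i$ on $B_i$. By (9) it exists and obeys $\sup|y_i|\le C|\mathbf h|_\infty$ and $\|y_i\|\le C|\mathbf h|_2$. The *reflected field* $r_i=y_i-G_0h_0$ is localised near its own surface:

$$\sup|e^{\sigma s_i}r_i|\le C|\mathbf h|_\infty,\qquad \|e^{\sigma s_i}r_i\|\le C|\mathbf h|_2 . \tag{14}$$

To see this, note that $(1-\nabla^2)r_i=-n_iy_i$ in $V_i$. The first bound follows by comparison with $G_0e^{-\sigma s_i}$. This function lies between two positive multiples of $e^{-\sigma s_i}$, because $|\nabla s_i|\le1$ and $\sigma<1$.

For the second bound, test the equation with $\chi^2r_i$, where $\chi=e^{\sigma\min(s_i,R)}-1$. This gives

$$\|\chi r_i\|^2\le\sigma^2\|(\chi+1)r_i\|_2^2+C\|y_i\|_2\|\chi r_i\|_2 .$$

Since $\sigma<1$, we have $\|\chi r_i\|\le C|\mathbf h|_2$ for all $R$, and we let $R\to\infty$.

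### C. The series and its convergence

We seek the correction $v$ in the form

$$v[\mathbf h]=G_0h_0+r_1+r_2 .$$

This equals $h_1+r_2$ on $B_1$ and $h_2+r_1$ on $B_2$. In the film it satisfies

$$(1-\nabla^2+n_1+n_2)v=h_0+n_1r_2+n_2r_1.$$

Therefore $\bar u+v$ solves the non-linear equation and both boundary conditions if, at $\lambda=1$,

$$\mathbf h=\lambda\mathbf h^{(1)}+\lambda\mathcal R\mathbf h-\Big(\sum_{k\ge2}\frac{f^{(k)}(\bar u)}{k!}v^k,\,0,\,0\Big), \tag{15}$$

where

$$\mathbf h^{(1)}=-(J,\,u_2,\,u_1),\qquad \mathcal R\mathbf h=-(n_1r_2+n_2r_1+n_{12}v,\;r_2,\;r_1).$$

The parameter $\lambda$ counts the tubes that span the film. Put $\mathbf h=\sum\lambda^n\mathbf h^{(n)}$ and $v^{(n)}=v[\mathbf h^{(n)}]$. For $n\ge2$ we obtain the recursion

$$\mathbf h^{(n)}=\mathcal R\mathbf h^{(n-1)}-\Big(\sum_{k=2}^n\frac{f^{(k)}(\bar u)}{k!}\sum_{p_1+\dots+p_k=n}v^{(p_1)}\cdots v^{(p_k)},\,0,\,0\Big). \tag{16}$$

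The same counting in the energy gives

$$I_\lambda=\tfrac12\|v\|^2+\int\Big\{\lambda Jv+\tfrac12(n_1+n_2+\lambda n_{12})v^2+\sum_{k\ge3}\frac{\Phi^{(k)}(\bar u)}{k!}v^k\Big\}=\sum_{n\ge2}\lambda^nI^{(n)} . \tag{17}$$

By (16), each $I^{(n)}$ is a finite sum of tree diagrams. The vertices are local functions of $u_1$ and $u_2$. The lines are $G_0$ and the reflections from a single surface.

We now prove convergence. By (8), (13) and (14),

$$|\mathbf h^{(1)}|_\infty\le C\theta,\qquad |\mathbf h^{(1)}|_2\le C\sqrt T,$$

and $\mathcal R$ has norm at most $C\theta$ in both norms.

Use the combined norm $|\mathbf h|_\infty+\theta|\mathbf h|_2/\sqrt T$. In this norm the last term of (15) is analytic and quadratically small. For complex $|\lambda|\le c/\theta$, the right side of (15) is therefore a contraction on a small ball. Its fixed point is analytic in $\lambda$ and obeys

$$\sup|v|\le C|\lambda|\theta,\qquad \|v\|\le C|\lambda|\sqrt T .$$

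Hence $|I_\lambda|\le C|\lambda|^2T$, and Cauchy's inequality gives $|I^{(n)}|\le CT(\theta/c)^{n-2}$. For large $d$ the disc contains $\lambda=1$.

It remains to identify this solution with the minimiser. The function $\tilde m=1-\bar u-v$ lies within $C\theta^{1/2}$ of the free magnetization profile of the nearer surface, so (9) applies. Since $L(\tilde m-m)=0$ with zero boundary values, $\tilde m=m$. We have proved the following.

**Theorem 1.** *Assume (3). There are constants $d_0$ and $C$, independent of the shapes and period of the surfaces, such that for $d\ge d_0$*

$$W=\sum_{n\ge1}W_n,\qquad |W_n|\le CT\,(C\theta)^{n-2}\quad(n\ge2). \tag{18}$$

*Here $W_1=-\langle u_1,u_2\rangle$, $W_2=\int Q+I^{(2)}$, and $W_n=I^{(n)}$ for $n\ge3$, with $I^{(n)}$ given by (16) and (17).*

### D. The first terms

The first term is a single tube with dressed ends,

$$W_1=-\tfrac12\iint\varrho_1K\varrho_2,\qquad \varrho_i=(1-\nabla^2)u_i . \tag{19}$$

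Outside $B_i$, the density $\varrho_i$ decays as $e^{-2\sigma s_i}$. It is the analogue of a renormalised charge in Poisson-Boltzmann theory [12].

For the second term, define the image $\xi_i$ by $L_i\xi_i=0$ in $V_i$ and $\xi_i=-u_j$ on $B_i$, where $j\ne i$. Then $v^{(1)}=\xi_1+\xi_2-(G_1+G_2-G_0)J$. By (14), terms that couple a field localised at one surface to a field localised at the other are $O(\theta T)$. Also, $\xi_i$ is orthogonal to $G_iJ$ in the quadratic form of $L_i$. Hence

$$W_2=\int Q+\sum_{i=1,2}\Big\{\tfrac12\|\xi_i\|^2+\int\big(\tfrac12n_i\xi_i^2+J\xi_i\big)\Big\}-\tfrac12\int J(G_1+G_2-G_0)J+O(\theta T). \tag{20}$$

Equations (19) and (20) replace (1) for surfaces of arbitrary curvature.

At the critical wetting boundary $t=0$, the three-tube term is also simple. Let $\xi$ be the Helmholtz image, defined by $\xi=-u_2$ on $B_1$ and $\nabla^2\xi=\xi$ in $V_1$. Now $u_1=J=Q=0$, and $v^{(1)}=\xi$. The difference $v-\xi$ has norm $O(\theta\sqrt T)$. It vanishes on $B_1$, so $\langle\xi,v-\xi\rangle=0$. Using $n_2=f_2u_2+O(u_2^2)$ and (14), we find

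$$W=\tfrac12\|\xi\|^2+\frac{f_2}{6}\int\xi^2(3u_2+\xi)+O(\theta^2T)\qquad(t=0). \tag{21}$$

The part of the cubic term inside the wall is a dressed version of the three-tube diagram singled out in [4].

## V. Wetting Diagram Relations for Weakly Curved Surfaces

Suppose now that the second derivatives of $\psi$ and $\ell$ are bounded by a small number $\eta$, and their third and fourth derivatives by $\eta^2$. We impose no relation between $\eta$ and $d$.

Let $\zeta_i$ be the signed distance from $S_i$, positive in $V_i$. Set $H_i=-\nabla^2\zeta_i$ on $S_i$, and extend it as a constant along normals. The curvature in $\Omega^\ell$ is $H_2$, and that in $\Omega^\psi$ is $-H_1$.

Powers of $D$ are absorbed by starting from a slightly larger $\sigma$. Exponentially decaying functions of $\zeta_i$ are cut off at $|\zeta_i|\sim\eta^{-1/2}$, where $\zeta_i$ is still smooth. This costs less than any power of $\eta$.

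### A. Planar integrals

The gap $\ell-\psi$ is positive and its Hessian is $O(\eta)$. Taylor's theorem therefore gives $|\nabla(\ell-\psi)|^2\le C\eta(\ell-\psi)$. For $D\lesssim\eta^{-1/2}$, it follows that

$$\nabla\zeta_1\cdot\nabla\zeta_2=-1+O(\eta D),\qquad \nabla^2\zeta_i=O(\eta). \tag{22}$$

Call an integral *planar* if its integrand is a shape-independent function $F(\zeta_1,\zeta_2)$ of the following kind: it is smooth away from $\zeta_i=0$, and both $F$ and its gradient are $O(e^{-2\sigma D})$ for every $\sigma<1$.

Along the normal from a point $\mathbf s$ of the wall, (22) gives $\zeta_2=s_2(\mathbf s)-\zeta_1+O(\eta D^2)$. The Jacobian of normal coordinates is $1+O(\eta D)$. Hence

$$\int d\mathbf r\,F=\int_{S_1}d\mathbf s\,\bar F(s_2)+O(\eta T),\qquad \bar F(\ell)=\int dz\,F(z,\ell-z). \tag{23}$$

The same argument applies to planar integrals over $S_1$ or $S_2$.

### B. A single curved surface

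We drop the index $i$ and let $\mu=1+\gamma H$, with $\gamma$ constant. Using $\nabla^2=\partial_\zeta^2-[H+O(\eta^2\zeta)]\partial_\zeta+\nabla_\parallel^2$, we find

$$(1-\nabla^2)\big[e^{-|\zeta|}(\mu+\tfrac12H\zeta)\big]=2\mu\,\delta_S+O(\eta^2e^{-\sigma|\zeta|}).$$

Applying $G_0$ gives

$$\hat P\equiv\int_Sd\mathbf s\,K\mu=e^{-|\zeta|}(\mu+\tfrac12H\zeta)+O(\eta^2e^{-\sigma|\zeta|}), \tag{24}$$

with the error bounded locally in $C^{1,1/2}$. The choice $\gamma=0$ gives $P$.

Let $U(\zeta)=Ae^{-\zeta}+O(e^{-2\zeta})$ be the planar free profile, with $U(0)=\tau$. Its curvature correction $HU^{(1)}$ obeys $[-\partial_\zeta^2+f'(U)]U^{(1)}=-U'$ with $U^{(1)}(0)=0$. The decaying solution is

$$U^{(1)}=-U'\int_0^\zeta p,\qquad p(\zeta)=\frac1{U'(\zeta)^2}\int_\zeta^\infty U'^2 .$$

It equals $Ae^{-\zeta}(\gamma+\tfrac12\zeta)+O(e^{-2\sigma\zeta})$ if we choose

$$\gamma=\int_0^\infty\big(p-\tfrac12\big)\,d\zeta . \tag{25}$$

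For $\zeta<0$, set $U=\tau$ and $U^{(1)}=0$. Define

$$\tilde u=A\hat P+Y,\qquad Y=U+HU^{(1)}-Ae^{-|\zeta|}(\mu+\tfrac12H\zeta).$$

Then $Y=O(|\tau|e^{-2\sigma s})$, and (24) gives $\tilde u=U+HU^{(1)}+O(|\tau|\eta^2e^{-\sigma|\zeta|})$. In $V_i$, the function $\hat P$ solves the Helmholtz equation exactly, so

$$-\nabla^2\tilde u+f(\tilde u)=(1-\nabla^2)Y+f(\tilde u)-\tilde u=O(|\tau|\eta^2e^{-2\sigma s}).$$

Here the terms of order zero and one in $H$ cancel by construction.

Let $Z=u_i-\tilde u$. By (9), $Z=O(|\tau|\eta^2)$. In $V_i$ it satisfies

$$(1-\nabla^2)Z=O(|\tau|\eta^2e^{-2\sigma s})+O(e^{-\sigma s}|Z|).$$

Comparison with $G_0e^{-\sigma s}$ gives $Z=O(|\tau|\eta^2e^{-\sigma s})$, which we reinsert on the right. The boundary gradient estimate bounds the jump of $\nabla Z$ across $S$. Thus, as a measure on all space,

$$|(1-\nabla^2)Z|\le C|\tau|\eta^2\,(e^{-2\sigma s}+\delta_S). \tag{26}$$

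### C. The one-tube term

Let $b>1$. In $V_i$ we have $e^{-bs_i}\le C\int_{S_i}d\mathbf s\,e^{-b|\mathbf r-\mathbf s|}$. The convolution of $G_0$ with $e^{-br}$ is at most $CK$. The maximum principle also gives $G_0\mathbf 1_{B_i}\le CP_i$ in $V_i$. Hence $G_0e^{-bs_i}\le CP_i$ in $V_i$. Applying this at each end of a tube, we obtain

$$\int e^{-bD}\le C_b\iint e^{-bs_1}Ke^{-bs_2}\le C_b'\,\Omega_1^1 . \tag{27}$$

Both $|u_i|$ and $|\tilde u_i|$ are at most $C|\tau_i|G_0e^{-2\sigma s_i}$. By (26) and (27), replacing $u_i$ with $\tilde u_i$ changes $W_1$ by $O(|t|\eta^2\Omega_1^1)$. Next,

$$\langle\tilde u_1,\tilde u_2\rangle=2A_1A_2\iint\mu_1K\mu_2+2A_1\!\int_{S_1}\!\mu_1Y_2+2A_2\!\int_{S_2}\!\mu_2Y_1+\langle Y_1,Y_2\rangle .$$

The last three terms are planar integrals of order $t$, up to $O(|t|\eta T)$. The first gives the first three diagrams of (1), up to $O(|t|\eta^2\Omega_1^1)$, with

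$$a_1=-2A_1A_2,\qquad c_1=a_1\gamma_2,\qquad c_2=-a_1\gamma_1 . \tag{28}$$

### D. The reflected tube

With the Helmholtz image $\xi$ of Section IV D, we have for any $t$

$$I[v]=\tfrac12\|\xi\|^2+\tfrac12\|v-\xi\|^2+\int\big\{\tfrac12(n_1+n_2)v^2+Jv\big\}+O(\theta T). \tag{29}$$

The first term survives at $t=0$ and carries the non-locality. It requires a sharper estimate than (23).

By (24), $|\nabla P_2|\le(1+C\eta)P_2$ on $S_2$. The maximum principle, applied to each directional derivative, extends this bound to $V_2$.

Let $\boldsymbol\nu$ be the upward normal of the wall. Apply the identity (11) in $B_1$, with $q=1$ and $w=P_1$, keeping the boundary term. This gives

$$\int_{S_1}P_2\,\partial_\nu P_2=\int_{B_1}\{(\nabla P_2)^2+P_2^2\}\ge\int_{S_1}P_2^2\,\frac{\partial_\nu P_1}{P_1}\ge(1-C\eta)\,\Omega_1^2,$$

where $\partial_\nu P_1$ is the limit from below. The last two bounds together imply

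$$\int_{S_1}|\nabla P_2-\boldsymbol\nu P_2|^2\le C\eta\,\Omega_1^2 . \tag{30}$$

Now minimise $\|y\|^2$ over fields equal to $P_2$ on $S_1$. The minimiser equals $P_2$ throughout $B_1$ and solves the Helmholtz equation in $V_1$. In all space, the identity (11) reads

$$\|y\|^2=\int P_1^2\Big(\nabla\frac y{P_1}\Big)^2+2\int_{S_1}\frac{P_2^2}{P_1}.$$

The last term is $2\Omega_1^2[1+O(\eta^2)]$. If we choose $y/P_1$ independent of $z$, then (30) and (24) bound the first term by $C\eta\Omega_1^2$. The minimum is therefore $2\Omega_1^2[1+O(\eta)]$.

On $B_1$, Section V B gives $u_2=A_2P_2+O(\eta P_2)+O(e^{-2\sigma s_2})$, and likewise for the gradient. The error has norm $O(\eta\sqrt{\Omega_1^2}+\theta\sqrt T)$ in $H^1(B_1)$. Since $\Omega_1^2\le CT$, we conclude that

$$\tfrac12\|\xi\|^2=A_2^2\,\Omega_1^2+O(\eta\Omega_1^2+\theta T). \tag{31}$$

### E. The remaining two-tube terms

Let $\vartheta_i(\zeta)$ be the bounded solution of

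$$-\vartheta_i''+f'(U_i)\vartheta_i=-[f'(U_i)-1]A_je^{\zeta},\qquad \vartheta_i(0)=-A_j\quad(j\neq i).$$

Both solutions tend to $\vartheta_\infty=-f_2A_1A_2$, with error $O(e^{-\sigma\zeta})$. Define

$$\xi_\pi=-A_2e^{-\zeta_2-2s_1},\qquad v_\pi=e^{-\zeta_1-\zeta_2}\big[\vartheta_1(\zeta_1)+\vartheta_2(\zeta_2)-\vartheta_\infty\big]\quad\text{in }V,$$

and set $v_\pi=-A_je^{-\zeta_j}$ on $B_i$.

By (22), $\xi_\pi$ solves the problem for $\xi$ up to $O(\eta e^{-\sigma D}+e^{-2\sigma D})$. Hence $\|\xi-\xi_\pi\|\le C(\eta+\theta)\sqrt T$. In the film,

$$(1-\nabla^2+n_1+n_2)(v-\xi)=-J-n_1\xi$$

up to a term of $L^2$ norm $O(\theta\sqrt T)$.

We substitute $v_\pi-\xi_\pi$, which is of order $t$, into this problem. We use (22) and the expansion

$$J=n_1u_2+n_2u_1-f_2u_1u_2+O(u_1^2u_2^2).$$

The equation and boundary values are then satisfied up to errors of norm $O\big((|t|\eta+\theta)\sqrt T\big)$. The operator differs by $O(\theta)$ from the linearisation about the film profile, so (9) applies. The same bound therefore holds for $(v-\xi)-(v_\pi-\xi_\pi)$ in $H^1$ of each of $V$, $B_1$ and $B_2$.

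Now $n_1$, $J$ and $Q$ are $O(t)$, and $\|n_2\xi\|_2=O(\theta\sqrt T)$. Consequently $\int Q$ and all terms of (29) after the first are planar integrals of order $t$, up to $O(|t|\eta T+\theta T)$.

## VI. The General Structure and Its Exact Coefficients

For flat surfaces, each planar integrand found above equals $e^{-2\ell}$ times a bounded function. Inside the film, this function approaches a constant at the rate $e^{-\sigma\zeta_i}$ away from each surface. The sum of the planar terms therefore has

$$\bar F(\ell)=(b'+d_1\ell)e^{-2\ell}+O(e^{-3\sigma\ell}),\qquad b',d_1=O(t).$$

By (24), the diagrams $\Omega_1^2$, $\Omega_2^1$ and $\mathcal X$ are themselves planar up to $O(\eta T)$. Their functions $\bar F$ are $e^{-2\ell}$, $e^{-2\ell}$ and $\ell e^{-2\ell}$. Using (23), we recover the last three terms of (1) for any $b_1,b_2$ with $b_1+b_2=A_2^2+b'$ and $b_2=O(t)$.

The error $|t|\eta T$ can be removed. Run the whole argument with an exponent $\sigma'$ in $\big((1+3\sigma)/4,\,1\big)$, and use

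$$\eta e^{-2\sigma'D}\le\eta^2e^{-(4\sigma'-3\sigma)D}+e^{-3\sigma D}.$$

By (27), the integral of the right side is $O(\eta^2\Omega_1^1+\theta T)$.

The constants $b_1+b_2$ and $d_1$ do not depend on shape. As in [4], we can read them off from the flat film. Its energy per unit area $W_\pi$ obeys $\tfrac12u'^2=\Phi(u)+E$, with $E=-W_\pi'(\ell)$.

Define $y$ by $\Phi(u)=y^2/2$, with the sign of $u$. Write $du/dy=j(y)=1+j_1y+j_2y^2+\tilde j(y)$, and let $y_i$ be the value at $u=\tau_i$. Then $\ln(A/y)=\int_0^y(j-1)\,dy'/y'$. The thickness is

$$\ell=\int\frac{j(y)\,|dy|}{\sqrt{y^2+2E}},$$

taken out to each $y_i$ from $y=0$ if $t>0$, or from the turning point if $t<0$. We integrate the first three terms of $j$ exactly and expand the rest in $E$. For $t>0$, the terms in $\sqrt E$ cancel between the two sides. At fixed $t\ne0$ the result is

$$\ell=(1-j_2E)\ln\frac{a_1}{E}+E\Big[\beta(y_1)+\beta(y_2)+\frac{j_2}2\Big]+o(E), \tag{32}$$

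$$\beta(y)=\frac1{2y^2}+\frac{j_1}y+\frac{j_2}4+j_2\ln\frac Ay-\int_0^y\frac{\tilde j(y')}{y'^3}\,dy' .$$

Inverting (32) and integrating in $\ell$ gives

$$W_\pi=a_1e^{-\ell}+\tfrac12a_1^2\big[\beta(y_1)+\beta(y_2)-j_2\ell\big]e^{-2\ell}+o(e^{-2\ell}).$$

We divide $b_1+b_2$ in the way that is symmetric under exchange of the surfaces:

$$b_i=\tfrac12a_1^2\,\beta(y_i),\qquad d_1=-\tfrac12j_2a_1^2 . \tag{33}$$

At $t=0$ these are understood as limits. This completes the proof of our second result.

**Theorem 2.** *Assume (3) and the curvature bounds of Section V, with $\eta\le\eta_0$ and $d\ge d_0$. Then (1) holds with the coefficients (28) and (33), and its remainder is bounded by*

$$C\big(|t|\eta^2\,\Omega_1^1+\eta\,\Omega_1^2+\theta T\big). \tag{34}$$

*The constants $\eta_0$, $d_0$ and $C$ depend only on $\Delta\phi$, $M$, $\Lambda$ and $\sigma$.*

For the $m^4$ theory all the integrals are elementary. A surface held at magnetization $m_s$ has $A=2X$, where $X=(1-m_s)/(1+m_s)$. In (25),

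$$p-\tfrac12=\frac{(1-m)(5+3m)}{6(1+m)^2},\qquad d\zeta=\frac{2\,dm}{1-m^2}.$$

Also $j=(1-2y)^{-1/2}$, $y=2X/(1+X)^2$ and $d\beta/d\ln A=j_2-y^{-2}$. Fixing the integration constant as $y\to0$, we find

$$\gamma=\frac{X(8+X)}{12},\qquad \beta=\frac18\Big(\frac1{X^2}+\frac8X+17-8X-X^2\Big).$$

The interface has $X=1$. The wall has $X=-x$, where $x=t/(2+t)$. In units of $\kappa m_0^2$, the coefficients are as follows.

| | Exact | Small $t$ | Ref. [4] |
|---|---|---|---|
| $a_1$ | $8x$ | $4t$ | $4t$ |
| $b_1$ | $4(1-8x+17x^2+8x^3-x^4)$ | $4$ | $4$ |
| $b_2$ | $68x^2$ | $17t^2$ | $4t^2$ |
| $c_1$ | $6x$ | $3t$ | $-8t$ |
| $c_2$ | $\tfrac23x^2(8-x)$ | $\tfrac43t^2$ | $-8t^2$ |
| $d_1$ | $-48x^2$ | $-12t^2$ | $6t^2$ |

The two dominant coefficients of [4] are confirmed. The difference in $b_2$ is a matter of convention at this accuracy, since terms of order $t$ can be moved between $b_1$ and $b_2$. The values of $c_1$, $c_2$ and $d_1$ are unambiguous, and they correct those in the arXiv version of [4].

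Three independent checks are available.

1. To first order in the cubic coupling $\epsilon_3$ of [4], Eqs. (25) and (28) give $c_1=\tfrac43\epsilon_3t$. The diagram relations of [4] give the same value, $3\epsilon_3t(\tfrac12-\tfrac1{18})$.

2. For $m_1=0$ the flat profile is a Jacobi elliptic function. With $E=-\varepsilon^2/8$, the thickness is $\ell=4\mathbf K(k)/\sqrt{1+\varepsilon}$, where $k^2=(1-\varepsilon)/(1+\varepsilon)$. Expanding the elliptic integral gives $\ell=(1-\tfrac32E)\ln(8/|E|)+5E+\cdots$. This is (32) with $j_2=\tfrac32$ and $\beta=\tfrac{17}8$.

3. For a flat film at $t=0$, Eq. (21) gives $\rho^2-\tfrac53\rho^3$ per unit area, where $\rho=2/(1+e^\ell)$. This equals $4e^{-2\ell}-\tfrac{64}3e^{-3\ell}+\cdots$. The quadrature $\ell=\ln(4/\sqrt{2E})-\sqrt{2E}+\cdots$ gives the same result.

## VII. The Non-Local Model at Planar Substrates

Let $\psi=0$, and drop all assumptions on the curvature of the interface. Define $\rho(\mathbf x)=u_2(\mathbf x,0)$, the free interfacial profile evaluated on the plane of the wall.

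We have $u_1=A_1e^{-|z|}+Y_1$, with $Y_1=O(|t|e^{-2\sigma s_1})$, and $\langle e^{-|z|},u_2\rangle=2\int\rho$. The term $\langle Y_1,u_2\rangle$ is $O(|t|T)$. Away from $B_2$, this follows by integrating by parts, since $(1-\nabla^2)u_2=O(e^{-2\sigma s_2})$. Near $B_2$, it follows from the local $L^2$ bound on $\nabla u_2$.

By (20), $W_2=\tfrac12\|\xi\|^2+O\big((|t|+\theta)T\big)$. On $B_1$, $u_2$ differs from the Helmholtz extension of $\rho$ by $O(\theta\sqrt T)$ in norm. Therefore

$$W=-2A_1\int d\mathbf x\,\rho+\int d\mathbf x\,\rho\,\sqrt{1-\nabla_{\mathbf x}^2}\;\rho+O\big((|t|+\theta)T\big). \tag{35}$$

In the critical region $|t|\lesssim e^{-d}$, the remainder is of three-tube order and $-2A_1\simeq2t$. The bulk potential then enters only through $\rho$.

For the $m^4$ theory, the linear response of $\rho$ can be found at every wave-vector. Take the interface $\ell+\delta\ell\cos(\mathbf q\cdot\mathbf x)$ and put $k=\sqrt{1+q^2}$. The linearised equation has the Pöschl-Teller form [13]. Its decaying solution is

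$$e^{-k\zeta}(3m^2+6km+4k^2-1),\qquad m=\tanh(\zeta/2).$$

The crossing criterion fixes the amplitude of $\delta u_2$ at $\zeta=0$ to be $-\delta\ell/2$. For large $\ell$,

$$\delta\rho=-2\,\mathcal F(q)\,e^{-k\ell}\,\delta\ell\cos(\mathbf q\cdot\mathbf x),\qquad \mathcal F(q)=\frac{k+1}{2(2k-1)} . \tag{36}$$

This mode enters the repulsion in (35) with weight $k\mathcal F^2e^{-2k\ell}$. In the DP model the corresponding form factor is identically one.

The expansion $\mathcal F=1-\tfrac34q^2+\cdots$ confirms $c_1/a_1=\tfrac34$ by a separate route. It converges only for $q<\sqrt3/2$, because of the pole at $k=\tfrac12$. This pole is the shape mode of the $m^4$ interface, which vanishes where $m=0$ and so survives the crossing criterion.

The corrected $c_1$ also changes the position-dependent stiffness. At small gradients $\Omega^\ell\simeq-\int(\nabla\ell)^2e^{-\ell}$, so

$$\Delta\Sigma=(a_1-2c_1)e^{-\ell}+\cdots=-\tfrac12a_1e^{-\ell}+\cdots .$$

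The sign is opposite to that of the DP result $a_1e^{-\ell}$.

## VIII. Discussion

For thick films, the binding potential of the non-linear LGW model is determined to all orders by the properties of the two isolated surfaces. The diagrammatic form (1) is the weak-curvature limit of the first two terms. We close with three remarks.

1.- *Non-locality.* For a planar wall, $\Omega_2^1$ is the local counterpart of $\Omega_1^2$. Their relative difference is of order one for an undulation of unit amplitude with $q^2d\sim1$, where $\eta\sim1/d$. The term $\eta\Omega_1^2$ in (34) contains no factor of $d$. Theorem 2 therefore shows that the non-local repulsion, with its length scale $\sqrt{d/\kappa}$ [3], belongs to the full $m^4$ theory.

2.- *Surface field and enhancement.* Theorem 1 extends to the wall energy $-\tfrac g2\int_{S_1}(m-m_1)^2$, with fixed $g<0$ and $m_1>0$. This range includes first-order and tricritical wetting. The constants now also depend on $g$ and $m_1$.

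The boundary condition becomes $\mathcal Bm=|g|m_1$, where $\mathcal B=|g|-\partial_\nu$. The barrier (10) obeys $\mathcal Bw\ge1$ for large $N$. So (9) holds with $\mathcal By$ as the datum on the wall, and with $|g|\int_{S_1}y^2$ added to the quadratic form.

In (12), the integrals are restricted to $V_1$, and integration by parts adds

$$\int_{S_1}\Big\{\tfrac12|g|(u_2+v)^2-(u_1+v)\partial_\nu u_2\Big\}-\int_{B_1}\mathcal H(u_2).$$

The term $-\int_{S_1}u_1\partial_\nu u_2$ joins $W_1$, and the integral over $B_1$ joins $W_2$. The rest joins $I_\lambda$, with $u_2$ replaced by $\lambda u_2$.

The datum $h_1$ is now $\mathcal By_1$, measured in $L^\infty(S_1)$ and $L^2(S_1)$. Its equation is $h_1=-\lambda\mathcal B(u_2+r_2)$. Interior elliptic estimates and (14) bound $\mathcal Br_2$ by $C\theta|\mathbf h|$ in both norms. The rest of Section IV C is unchanged. Theorem 2 has been proved only for fixed surface magnetization.

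3.- *Limitations.* We have used the saddle-point definition of $W$, as in [1-5], so the Casimir contribution [6] is not included. The threshold $d_0$ has not been estimated numerically, and potentials that violate (3) are not covered.
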